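# Codes with optimal column distances need superpolynomial alphabets

Claude

*Autonomous unpublished manuscript*

## Abstract

Convolutional codes with optimal column distances are the streaming analogue of MDS block codes. At fixed rate, they are known to exist only over fields exponential in the delay $T$. We prove that the alphabet must have size at least $2^{\Omega(T^{1/3})}$, even for nonlinear, time-varying codes. This disproves Pudlák's conjecture that triangular totally nonsingular matrices exist over fields of polynomial size.

For linear codes of fixed frame length we also determine the cost of approximate optimality. Keeping all relative column distances within $\varepsilon$ of the Singleton bound requires field size $2^{\Theta(1/\varepsilon)}$. Block codes need only $O(1/\varepsilon^2)$. Both lower bounds follow from an entropy inequality for deep holes of MDS codes.

## 1. Introduction

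### 1.1 The problem

Logarithms are to base 2. Fix $\rho\in(0,1/2]$. Rates $R$ are rational and lie in $[\rho,1-\rho]$. The positive constants $c,C$ depend only on $\rho$ and may differ between statements.

A **tree code** of depth $T$, frame length $n$ and rate $R$, over an alphabet $\Sigma$ of size $q\ge2$, maps $T$ messages to $T$ frames in $\Sigma^n$. Each message comes from a set of size $q^{Rn}$, and frame $i$ depends only on messages $1,\dots,i$. The code is **linear** if $\Sigma=\mathbb F_q$, messages lie in $\mathbb F_q^{Rn}$, and the encoder is linear. Convolutional codes are the linear, time-invariant case.

The **column distance** $d(j)$ is the least Hamming distance, in symbols of $\Sigma$, on frames $i,\dots,i+j-1$ between two codewords whose messages first differ at time $i$. The minimum is also over all $i\le T-j+1$. The code has **optimal profile** if
$$d(j)>(1-R)nj\qquad(1\le j\le T).$$
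For convolutional codes this says that the first $T$ column distances meet the Singleton bound. It is the property that defines maximum distance profile (MDP) codes [2,3].

Badr, Patil, Khisti, Tan and Apostolopoulos [1] build their streaming codes from Strongly-MDS codes with this property. They note that these constituents are known to exist over fields exponential in the delay. They close by asking about the minimum field size of streaming codes, and about codes that adapt to varying channels with little or no feedback.

For one fixed channel and delay, optimal streaming codes [10] can now be built over fields of quadratic size [11,12]. The field size needed for an optimal profile, which is optimal at every delay simultaneously, has remained unknown. That question goes back to [2,3].

### 1.2 Previous results

**Upper bounds.** For fixed $n$ and $R$, optimal profiles exist over fields of size $2^{O(T)}$ [4,5,6]. Random coding comes within $\varepsilon$ of optimal with $q=2^{O(1/\varepsilon)}$; see [6,13]. Zhu and Chen [9] give near-optimal trellis codes over alphabets independent of the frame length.

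**Pudlák's conjecture.** A lower triangular matrix is *triangular totally nonsingular* if its minor on rows $i_1<\dots<i_s$ and columns $j_1<\dots<j_s$ is nonzero whenever $j_r\le i_r$ for all $r$. The Toeplitz ones are the *superregular* matrices of [3,4]. Pudlák [6] conjectured that $T\times T$ triangular totally nonsingular matrices exist over fields of size $T^{O(1)}$.

**Lower bounds.** For these matrices, the lower bounds I know in the literature are linear in $T$. An example is Ardila's bound for the equivalent problem of representing the Catalan matroid [7].

In another regime, Chen [8] obtained $q=\Omega_L(n^{L-1})$ for MDP convolutional codes of fixed rate and fixed profile length $L=T-1$, as $n\to\infty$. His bound is stronger than ours in that regime. Its constant depends on $L$, so as stated it gives no explicit rate of growth in $T$.

### 1.3 New results

Let $\nu$ be the least positive multiple of $n$ such that $R\nu$ is an integer. Thus $\nu=n$ for linear codes. Put
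$$\lambda=\max\{\nu,\log q\}.$$

**Theorem 1.** Every tree code with optimal profile, linear or not, satisfies $nT\le C\lambda\log^2q$. In particular, if $Rn$ is an integer, then
$$\log q\ \ge\ c\,\min\{T^{1/2},(nT)^{1/3}\}.$$

**Corollary 2.** If a $T\times T$ triangular totally nonsingular matrix exists over $\mathbb F_q$, then $q\ge2^{cT^{1/3}}$. Hence Pudlák's conjecture is false. The same bound holds for superregular Toeplitz matrices and for representations of the Catalan matroid of rank $T+1$.

**Theorem 3.** Let $0<\varepsilon\le c/n$ and $nT\ge C\varepsilon^{-3}$. If a linear tree code satisfies
$$d(j)\ge(1-R-\varepsilon)nj\qquad(1\le j\le T),\tag{1}$$
then $q\ge2^{c/\varepsilon}$. Conversely, time-invariant linear codes satisfying (1) exist for every $T$ over every field of size at least $5^{1/\varepsilon}$.

The converse is standard random coding. The new part is that random coding is optimal up to the constant in the exponent. Block codes behave differently: Reed–Solomon codes meet the Singleton bound over fields of linear size, and algebraic geometry codes come within $\varepsilon$ of it with $q=O(\varepsilon^{-2})$ [14].

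For the streaming consequence, treat each whole packet as one symbol, so that $n=1$. Call a rate-$R$ streaming code **universal up to $T$** if it has the following property for every $i$ and every $j\le T$. Source packet $i$ is determined by the earlier source packets and by channel packets $i,\dots,i+j-1$, whenever at most $(1-R)j$ of these are erased. This is property P1 of [1, Corollary 1].

**Corollary 4.** For fixed $R$, a streaming code that is universal up to $T$ needs packets of $\Omega(T^{1/3})$ bits. If the guarantee is required only for $j=T$, with $RT$ an integer, then $O(\log T)$ bits suffice.

All these lower bounds follow from one statement: optimal distance on short windows forces a loss on longer ones.

**Theorem 5.** Suppose $nT\ge C\lambda\log^2q$ and one of the following holds:

- **(a)** $d(j)>(1-R)nj$ whenever $nj\le C\lambda$;
- **(b)** the code is linear, and $d(j)\ge(1-R)nj$ whenever $nj\le C\lambda$.

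Then $d(j)<(1-R-c/\lambda)nj$ for some $j\le T$.

### 1.4 Method

We take a uniformly random codeword and build a second codeword that starts differently and copies a fraction $R$ of its symbols, at random positions. If the distance is optimal, essentially no further agreements can occur.

Sections 2 and 3 show that avoiding further agreements forces the copy to gain entropy. Section 5 adds up these gains by comparing the copy with the original codeword seen through random burst erasures. Eventually the copy has more entropy than the code allows.

We use the standard inequalities of Pinsker and Doob, and Hoeffding's bound for sampling without replacement [17]. The latter says that the intersection of a fixed set with a uniform subset of prescribed size, in a universe of at most $m$ points, falls $\delta m$ below its mean with probability at most $e^{-2\delta^2m}$.

The entropy concavity used in Lemma 7 is due to Han [16]. The second-moment step in Lemma 6 is related in spirit to the hyperplane argument of Gopi, Guruswami and Yekhanin for locally repairable codes [15].

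## 2. Copying without extra agreements reveals the copied positions

Write $x_A$ for the restriction of a word to $A$, and $x_{-i}$ for the word with coordinate $i$ deleted.

Suppose a word $f_A(x)$ depends only on $x_A$. For $i\in A$ and $p\notin A$, call the pair $(i,p)$ **sensitive** for $A$ if $f_A(x)_p$ is an injective function of $x_i$ for every fixed $x_{-i}$.

**Lemma 6.** There are absolute constants $\eta_0,C_0>0$ with the following property. Let $|M|=m\ge C_0\log q$, let $m/2\le a\le3m/5$, and let $x$ be a random word in $\Sigma^M$. For each $a$-set $A\subset M$, let $f_A:\Sigma^M\to\Sigma^M$ depend only on the coordinates in $A$ and satisfy:

1. $f_A(y)$ agrees with $y$ on all but at most one position of $A$, for every $y$;
2. all but at most $2m$ pairs in $A\times(M\setminus A)$ are sensitive;
3. $f_A(y)_p\ne y_p$ for all $p\notin A$ and all $y$ in the support of $x$.

Suppose that $\frac1m\sum_pI(x_p;x_{-p})\le\eta_0$. If $A$ is uniform and independent of $x$, then
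$$I(A;f_A(x))\ge m/100 .$$

**Proof.** Let $\mu_p$ be the law of $x_p$, and $\mu_p(\cdot\mid x_{-p})$ its conditional law. Let $\tau_p$ be the total variation distance between the law of $x$ and the product of the laws of $x_p$ and $x_{-p}$. By Pinsker's and Jensen's inequalities, the average $\tau$ of the $\tau_p$ is at most $\sqrt{\eta_0}$. Below, $o(1)$ tends to zero as $m\to\infty$, uniformly in all other data.

Let $\theta$ be a median of $\mu_p(x_p)$, where $p$ is uniform and independent of $x$. Then
$$\tfrac12\le\Pr[\mu_p(x_p)\le\theta]\le q\theta,$$
so $\theta\ge1/(2q)$. Define the set of heavy symbols $G_p=\{\alpha:\mu_p(\alpha)\ge\theta\}$. Call coordinate $i$ **light at $x$** if $\mu_i(x_i\mid x_{-i})\le2\theta$.

We will show that $f_A(x)_p$ is often heavy when $p\in A$, and rarely heavy when $p\notin A$.

*Step 1: most words have many light coordinates.* Let $\xi_i$ be the indicator of $\mu_i(x_i)\le\theta$. For $i\ne j$ we have $\operatorname{Cov}(\xi_i,\xi_j)\le\tau_i$. So the average of the $\xi_i$ has mean at least $1/2$ and variance at most $\tau+1/m$. It is below $3/8$ with probability at most $64(\tau+1/m)$.

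Let $E_i$ be the event $\mu_i(x_i\mid x_{-i})>2\mu_i(x_i)$. Its probability under the product law is at most half its true probability, so $\Pr[E_i]\le2\tau_i$. By Markov's inequality, more than $m/8$ of the $E_i$ occur with probability at most $16\tau$.

If $\xi_i=1$ and $E_i$ fails, then $i$ is light. Hence $x$ has at least $m/4$ light coordinates, except with probability $80\tau+o(1)$.

*Step 2: good triples.* Choose $p$ uniformly, and then $A$ uniformly among the $a$-sets avoiding $p$. Equivalently, $A$ is uniform and $p$ is uniform outside $A$. Let $\Lambda$ be the set of $i\in A$ that are light at $x$ and for which $(i,p)$ is sensitive. Call $(x,A,p)$ **good** if $|\Lambda|\ge m/12$.

If $x$ has at least $m/4$ light coordinates, then $A$ contains at least $m/10$ of them with probability $1-o(1)$, by Hoeffding's bound. Given $A$, the expected number of $i\in A$ with $(i,p)$ not sensitive is at most $2m/(2m/5)=5$. This number exceeds $m/60$ with probability $o(1)$. Since $1/10-1/60=1/12$,
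$$\Pr[(x,A,p)\text{ is not good}]\le80\tau+o(1).\tag{2}$$

*Step 3: a collision bound.* Fix $p$. Let $A,A'$ be independent uniform $a$-sets avoiding $p$, and let $Q$ be the event $f_A(x)_p=f_{A'}(x)_p$.

Fix $A$, $A'$ and an index $i\in A\setminus A'$ with $(i,p)$ sensitive for $A$. Condition on $x_{-i}$. Then $f_{A'}(x)_p$ is fixed, so at most one value of $x_i$ makes $Q$ occur. If $i$ is light at the resulting word, that value has conditional probability at most $2\theta$. Therefore, for every $i$,
$$\Pr[Q,\ i\in\Lambda\setminus A']\le2\theta.$$
Summing over $i$ and applying Markov's inequality gives
$$\Pr[Q,\ |\Lambda\setminus A'|\ge m/50]\le100\theta .$$

For large $m$, each $i\ne p$ lies outside $A'$ with probability at least $1/3$. For a good triple, $|\Lambda\setminus A'|$ therefore has mean at least $m/36$, and is below $m/50$ with probability $e^{-\Omega(m)}$. If $C_0$ is large, this probability is at most $1/(2q)\le\theta$. Thus
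$$\Pr[Q,\ (x,A,p)\text{ good}]\le101\theta.\tag{3}$$

*Step 4: uncopied symbols are rarely heavy.* Keep $p$ fixed and put
$$\omega_x(\alpha)=\Pr_A[(x,A,p)\text{ good},\ f_A(x)_p=\alpha].$$
By (3), $\mathbb E\sum_\alpha\omega_x(\alpha)^2\le101\theta$.

Let $D_x$ be the set of $\alpha\in G_p$ such that replacing $x_p$ by $\alpha$ gives a word outside the support of $x$. The product law gives the complement of the support mass at most $\tau_p$. Hence $\theta\,\mathbb E|D_x|\le\tau_p$.

Replacing $x_p$ by $f_A(x)_p$ does not change $f_A(x)$, because $p\notin A$. By hypothesis 3, the new word is outside the support. So $f_A(x)_p\in G_p$ implies $f_A(x)_p\in D_x$. The Cauchy–Schwarz inequality now gives
$$\Pr[\text{good},\ f_A(x)_p\in G_p]
=\mathbb E\sum_{\alpha\in D_x}\omega_x(\alpha)
\le\sqrt{\frac{\tau_p}{\theta}\cdot101\theta}
=\sqrt{101\tau_p}.\tag{4}$$

*Step 5: conclusion.* Let $A$ be uniform and $z=f_A(x)$. Put
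$$s_p=\Pr[z_p\in G_p\mid p\in A],\qquad t_p=\Pr[z_p\in G_p\mid p\notin A].$$
By the choice of $\theta$ and hypothesis 1, the average of the $s_p$ is at least $1/2-1/a$. By (2) and (4), the average of the $t_p$ is at most $\sqrt{101\tau}+80\tau+o(1)$. Take $\eta_0$ small and $C_0$ large, noting that $m\ge C_0$. Then the average of $s_p-t_p$ is at least $1/4$.

Pinsker's inequality gives
$$I(\mathbf 1_{p\in A};z_p)\ge2\,\frac am\Big(1-\frac am\Big)(s_p-t_p)^2\ge\frac13(s_p-t_p)^2 .$$
These terms sum to at least $m/48$.

The standard estimate for binomial coefficients gives $H(A)\ge\sum_pH(\mathbf 1_{p\in A})-\log(m+1)$. Subadditivity gives $H(A\mid z)\le\sum_pH(\mathbf 1_{p\in A}\mid z_p)$. Hence
$$I(A;z)\ge m/48-\log(m+1)\ge m/100 .\qquad\blacksquare$$

## 3. Rounding to a code gains entropy or agreements

Call $\mathcal C\subset\Sigma^{2k}$ **admissible** if it is one of the following:

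- an MDS code, that is, a code of size $q^k$ and distance $k+1$;
- a coset of a linear code of dimension $k$ and distance at least $k$.

A word is **deep** if it agrees with each word of $\mathcal C$ in at most $k$ positions. Write $\operatorname{agr}(x,z)$ for the number of positions where $x$ and $z$ agree.

Every $(k+1)$-set $A$ contains a $k$-set $\hat A$ on which $\mathcal C$ projects bijectively onto $\Sigma^{\hat A}$. For an MDS code any $k$-subset works. In the linear case the projection on $A$ is injective, so $A$ contains $k$ independent coordinates. Fix such an $\hat A$ for each $A$, and let $\pi_A(x)$ be the codeword that agrees with $x$ on $\hat A$.

The maps $\pi_A$ have two further properties.

- **If $x$ is deep and $p\notin A$, then $\pi_A(x)_p\ne x_p$.** Otherwise there would be $k+1$ agreements.
- **At most $2k$ pairs are not sensitive for $A$.** The one index in $A\setminus\hat A$ accounts for $k-1$ pairs. Now let $i\in\hat A$. In the MDS case, changing $x_i$ changes every coordinate of $\pi_A(x)$ outside $\hat A$. In the linear case it adds a nonzero multiple of a fixed word that has weight at least $k$, and weight one on $\hat A$. That word vanishes in at most one position outside $\hat A$.

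**Lemma 7 (deep holes).** There are absolute constants $\gamma\in(0,1)$ and $C_1\ge1/\gamma$ such that the following holds. Let $\mathcal C$ be admissible with $k\ge C_1\log q$. Let $x$ be any random deep word, and let $A$ be an independent uniform $(k+1)$-set. Then
$$H(\pi_A(x))\ge\tfrac12H(x)+\gamma k .$$

**Proof.** Let $h(j)$ be the average of $H(x_S)$ over all $j$-sets $S$, and let $\Delta_j=h(j+1)-h(j)$. This is the average entropy of one coordinate given $j$ others, so it is nonnegative and nonincreasing in $j$.

Put $u=\lfloor k/2\rfloor$ and $\eta=\Delta_u-\Delta_{u+k-1}$. Then
$$2h(k)-H(x)=\sum_{j=0}^{k-1}(\Delta_j-\Delta_{2k-1-j})\ge\frac{k\eta}2,\tag{5}$$
because all terms are nonnegative and those with $j\le u$ are at least $\eta$.

Order the $2k$ positions uniformly at random, independently of $x$. Let $Z$ be the first $u$ positions, $M$ the next $k$, and $A$ the first $k+1$. Put $z=\pi_A(x)$ and $V=(Z,M,x_Z)$.

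The words $x_Z$ and $z_Z$ differ in at most one position, so $H(x_Z\mid z,Z,M)\le\log(kq)$. Hence
$$H(z)\ge H(z\mid Z,M)\ge h(u)+H(z\mid V)-\log(kq).$$
Given $A$, the word $z$ determines all but one symbol of $x_A$. Hence
$$H(z\mid V,A)\ge h(k+1)-h(u)-\log q.$$
Together these give
$$H(z)\ge h(k)+I(A;z\mid V)-\log(kq^2).\tag{6}$$

Condition on a value of $V$. The set $A\cap M$ is then a uniform subset of $M$ of size $k+1-u$, independent of $x_M$. For large $C_1$, the maps $x_M\mapsto\pi_A(x)_M$ meet the size conditions and hypotheses 1–3 of Lemma 6, with $m=k$.

Consider $\frac1k\sum_{p\in M}I(x_p;x_{M\setminus\{p\}})$ under this conditional law. Its average over $V$ is exactly $\eta$. By Markov's inequality it is at most $\eta_0$ with probability at least $1-\eta/\eta_0$. Lemma 6 therefore gives
$$I(A;z\mid V)\ge\frac k{100}\max\{0,\,1-\eta/\eta_0\}.$$

Combining this with (5) and (6), whatever the value of $\eta$,
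$$H(z)-\tfrac12H(x)\ge k\min\{\eta_0/4,\,1/100\}-\log(kq^2).$$
Take $\gamma$ to be half of this minimum, and take $C_1$ large. $\blacksquare$

The next lemma allows arbitrary words. Its rounding rule does not depend on the law of $x$, which will let us apply it after conditioning.

**Lemma 8 (rounding).** Let $\mathcal C$ be admissible with $k\ge C_1\log q$. There is a randomized map $x\mapsto z\in\mathcal C$, depending only on $\mathcal C$, such that always $\operatorname{agr}(x,z)\ge k$, and for every random word $x$,
$$H(z)+6k\,\mathbb E[\operatorname{agr}(x,z)-k]\ \ge\ \tfrac12H(x)+\tfrac12\gamma k .$$

**Proof.** If $x$ is deep, output $\pi_A(x)$ for a uniform $(k+1)$-set $A$.

If $x$ is not deep, fix a codeword $z^1$ whose agreement set $S$ with $x$ has size at least $k+1$. Fix a $(k+1)$-set $A$, depending only on $S$, that contains the complement of $S$. Put $z^2=\pi_A(x)$. Output $z^1$ or $z^2$ with equal probability.

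In this second case $x$ is determined by $S$, $z^1$, $z^2$ and its one symbol on $A\setminus\hat A$. So for any law on non-deep words,
$$H(z)\ge\tfrac12\big(H(z^1)+H(z^2)\big)\ge\tfrac12\big(H(x)-2k-\log q\big)\ge\tfrac12H(x)-2k .$$

For a general law, let $\beta$ be the probability that $x$ is not deep. Conditioning on whether $x$ is deep does not increase $H(z)$, and lowers $H(x)$ by at most one bit. With Lemma 7 this yields
$$H(z)\ge\tfrac12(H(x)-1)+(1-\beta)\gamma k-2\beta k\ge\tfrac12H(x)+\tfrac12\gamma k-3\beta k .$$
Finally, $\mathbb E[\operatorname{agr}(x,z)-k]\ge\beta/2$. $\blacksquare$

## 4. Admissible codes inside a tree code

Assume (a) or (b) of Theorem 5. Put $k=\lceil C_1\lambda\rceil$. Let $\ell$ be the least multiple of $\nu$ with
$$(1-R)(R\ell-k)\ge k+1,$$
and put $K=R\ell$. Then $K$ is an integer, $\ell=O(k)$ and $\ell-K\ge k+2$. We take the constant in Theorem 5 large enough that $\ell\le C\lambda$.

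Split the positions after the first frame into consecutive **blocks** of $\ell$ positions. For a given block, a *prefix* is a choice of all earlier messages. A *continuation* is one of the $q^K$ choices of messages within the block.

**Lemma 9.** Block $t$ contains disjoint sets $F_t$ and $B_t$ with
$$|B_t|=2k_t,\qquad |F_t|=K-k_t,\qquad k_t\in\{k,k+1\},$$
that have the following property. Fix any prefix and any word in $\Sigma^{F_t}$. Then the continuations producing that word on $F_t$ produce an admissible code on $B_t$.

**Proof.** Let $F$ be the last $K-k$ positions of the block. Let $I$ be an interval of at most $2k+2$ positions immediately before $F$. It fits in the block because $\ell-K\ge k+2$.

*Claim.* If two distinct continuations of one prefix agree on $F$, then they differ in at least $\min\{|I|-k,\,k+1\}$ positions of $I$. In case (a) they differ in strictly more.

Let $y$ be the number of positions from the start of the first frame with different messages to the end of the block. The distance on these positions is at least $(1-R)y$, strictly so in case (a). It is positive, so $y>|F|$.

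If $y\le|F|+|I|$, all differences lie in $I$, and there are more than $(1-R)|F|\ge k+1$ of them. Otherwise the number in $I$ is at least
$$(1-R)y-(y-|F|-|I|)=|F|+|I|-Ry\ge|I|-k,$$
and it is strictly larger in case (a). This proves the claim.

*Case (a).* Take $F_t=F$, $k_t=k$ and $B_t=I$ with $|I|=2k$. By the claim, the $q^K$ continuations are distinguished by $F$ together with any $k$ positions of $B_t$. These are $K$ positions in all, so the projection onto them is bijective. Each word on $F$ therefore gives an MDS code on $B_t$.

*Case (b).* Regard the coordinates in $F$ as linear forms in the continuation, with zero prefix. Let $F_t\subset F$ be a maximal independent subset, and put $k_t=K-|F_t|\ge k$.

For any prefix, the continuations with prescribed values on $F_t$ form an affine space of dimension $k_t$, and they all agree on $F$. The claim with $|I|=k+1$ shows that $k+1$ positions distinguish them, so $k_t\le k+1$. Take $B_t=I$ with $|I|=2k_t$. The claim gives distance at least $k_t$ on $B_t$, so the code is admissible. $\blacksquare$

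## 5. Proof of Theorem 5

We use the first frame and the next $L$ blocks, for a total of $N=n+L\ell$ positions. Suppose that (1) holds for some $\varepsilon\in(0,1-R)$. We derive a contradiction for suitable $L=O(\log^2q)$ and $\varepsilon=\Omega(1/\lambda)$.

### Two coupled codewords

By the pigeonhole principle, two distinct first messages give frames that agree in the first $\lceil Rn\rceil-1$ positions. Let $w$ be the codeword that starts with one of them and continues with independent uniform messages.

A second codeword $v$ starts with the other first message and is built block by block. Let $U_t$ denote its messages in block $t$. The prefix given by $U_{<t}$, together with the word $w_{F_t}$, determines an admissible code $\mathcal C_t$ by Lemma 9. Round $x_t=w_{B_t}$ to $z_t\in\mathcal C_t$ by Lemma 8, using fresh randomness. Choose $U_t$ so that
$$v_{F_t}=w_{F_t},\qquad v_{B_t}=z_t .$$

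Put $e_t=\operatorname{agr}(x_t,z_t)-k_t\ge0$. The codewords $v$ and $w$ agree in at least $RN-1+\sum_te_t$ positions. Their first messages differ, so (1) gives
$$\sum_te_t\le1+\varepsilon N.\tag{7}$$

### An entropy that increases

Let $J_1,\dots,J_L$ be fair bits, independent of each other and of everything above. In block $t$, **reveal** $w$ on $F_t$, and also on $B_t$ if $J_t=1$. Let $O_t$ consist of $J_t$ and the revealed symbols. For $0\le t\le L$, define
$$\Phi_t=H(U_{\le t},O_{>t})-(L-t).$$

Fix $t\ge1$ and put $W=(U_{<t},w_{F_t},O_{>t})$. The bit $J_t$ is independent of $(W,x_t)$, so
$$\Phi_{t-1}=H(W)+\tfrac12H(x_t\mid W)-(L-t).$$
The messages $U_{\le t}$ determine $w_{F_t}$ and $z_t$, so
$$\Phi_t\ge H(W)+H(z_t\mid W)-(L-t).$$

Given $W$, the code $\mathcal C_t$ is fixed. The randomness used for rounding in block $t$ is independent of $(W,x_t)$. So Lemma 8 applies to each conditional law of $x_t$, and gives
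$$\Phi_t-\Phi_{t-1}\ge\tfrac12\gamma k-6(k+1)\,\mathbb Ee_t .$$
Summing over $t$ and using (7),
$$\Phi_L-\Phi_0\ge\tfrac12\gamma kL-6(k+1)(1+\varepsilon N).\tag{8}$$

### The total increase is small

We have $\Phi_L=H(U_{\le L})\le KL\log q$. Also, $\Phi_0$ is the entropy of the revealed symbols given $J=(J_1,\dots,J_L)$. We show that these symbols nearly determine $w$.

The number of unrevealed positions in block $t$ is $(1-R)\ell+\zeta_t$, where the $\zeta_t=\pm k_t$ are independent and symmetric. Put
$$S=\max_{0\le t\le L}\ \sum_{s>t}\zeta_s\ \ge0 .$$
Doob's $L^2$ maximal inequality gives $\mathbb ES\le2(k+1)\sqrt L$.

For every $y\le L\ell$, the last $y$ positions contain at most $(1-R)y+S+\ell$ unrevealed positions. The term $\ell$ covers a partial block. Now also reveal the last
$$D=\lfloor S+\ell+\varepsilon N\rfloor+1$$
unrevealed positions in the $L$ blocks, or all of them if there are fewer. After this, for every $y\le L\ell$, the number of hidden positions among the last $y$ is either zero or less than $(1-R-\varepsilon)y$.

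By (1), two different values of $w$ differ in at least $(1-R-\varepsilon)y>0$ of the last $y$ positions, where $y$ is counted from the frame at which their messages first differ. So they differ in a revealed position. Thus $J$ and the enlarged set of revealed symbols determine $w$.

Since $H(w\mid J)=KL\log q$, it follows that $KL\log q\le\Phi_0+\mathbb E[D]\log q$. Hence
$$\Phi_L-\Phi_0\le\big(2(k+1)\sqrt L+\ell+\varepsilon N+1\big)\log q.\tag{9}$$

### The contradiction

Combine (8) and (9) and divide by $kL$. Since $\ell=O(k)$, $N=O(kL)$ and $1\le\log q\le k$, we obtain
$$\gamma\le C_2\Big(\frac{\log q}{\sqrt L}+\varepsilon k\Big),$$
where $C_2$ depends only on $\rho$. We may assume $C_2\ge1/\rho$.

Take $L=\lceil(3C_2\gamma^{-1}\log q)^2\rceil$ and $\varepsilon=\gamma/(3C_2k)$. The right side is then at most $2\gamma/3$, a contradiction.

These choices give $N=O(\lambda\log^2q)$, so $N\le nT$ if the constant $C$ is large. They also give $\varepsilon\ge c/\lambda$. This proves Theorem 5. $\blacksquare$

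## 6. Proofs of the remaining statements

**Theorem 1.** An optimal profile satisfies (a) and violates the conclusion of Theorem 5. Hence $nT<C\lambda\log^2q$. If $Rn$ is an integer, then $\lambda=\max\{n,\log q\}$. So either $T\le C\log^2q$ or $nT\le C\log^3q$. $\blacksquare$

**Corollary 2.** The passage from matrices to codes is known [3,6]; we include it for completeness. Let $P$ be triangular totally nonsingular. Encode $u\in\mathbb F_q^T$ by the frames $(u_i,(Pu)_i)$, so that $n=2$ and $R=1/2$.

Suppose the profile is not optimal. Then some $u$, with first nonzero index $a$, has an encoding of weight at most $b-a+1$ on frames $a,\dots,b$. Take $b\ge a$ minimal. Within $[a,b]$, let $J$ be the support of $u$ and let $I$ be the zero set of $Pu$.

The weight on frames $a,\dots,t$ is $t-a+1+g(t)$, where
$$g(t)=|J\cap[a,t]|-|I\cap[a,t]|.$$
We have $g(a)\ge0$, $g(t)>0$ for $t<b$, and $g(b)\le0$. Since $g$ changes by at most one per step, $g(b)=0$. So $|I|=|J|$, and the $r$th element of $J$ is at most the $r$th element of $I$ for every $r$. But $P[I,J]\,u_J=0$, a contradiction.

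Theorem 1 now gives the bound. Superregular Toeplitz matrices are a special case.

The bases of the Catalan matroid of rank $T+1$ are the sets $a_1<\dots<a_{T+1}$ in $\{1,\dots,2T+2\}$ with $a_i\le2i-1$ [7]. Contract the first element, delete the last, and renumber. The bases become the $T$-subsets of $\{1,\dots,2T\}$ that have at least $t$ elements among the first $2t$, for every $t$.

In a representation of this minor, normalize the even columns to the identity matrix, and let $P$ consist of the odd columns. Then $P[I,J]$ is nonsingular exactly when $|J\cap[1,t]|\ge|I\cap[1,t]|$ for all $t$. So $P$ is triangular totally nonsingular. $\blacksquare$

**Theorem 3.** Let $c,C$ be the constants of Theorem 5, and put $c'=\min\{c,1/(2C),1\}$. Suppose that $\varepsilon\le c'/n$, $nT\ge C\varepsilon^{-3}$ and $\log q\le c'/\varepsilon$. Then $\lambda\le c'/\varepsilon$, and $nT\ge C\lambda\log^2q$.

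If $nj\le C\lambda$, then $\varepsilon nj\le1/2$. Since $(1-R)nj$ is an integer, (1) implies condition (b). Theorem 5 then contradicts (1), because $c/\lambda\ge\varepsilon$. Hence $\log q>c'/\varepsilon$.

For the converse, choose independent uniform $Rn\times n$ matrices $G_0,G_1,\dots$, and let frame $t$ be $\sum_{s\le t}u_sG_{t-s}$. By linearity and time invariance, it suffices to consider message sequences with $u_1\ne0$. For each of these, the first $m=nj$ output symbols are uniform. More than $(R+\varepsilon)m$ of them vanish with probability at most $2^mq^{-(R+\varepsilon)m}$.

There are at most $q^{Rm}$ such sequences of length $j$. If $q\ge5^{1/\varepsilon}$, the total failure probability is therefore at most
$$\sum_{m\ge1}(2q^{-\varepsilon})^m\le\sum_{m\ge1}(2/5)^m<1 .\qquad\blacksquare$$

**Corollary 4.** Suppose $d(j)\le(1-R)j$. Erasing the packets in which the two corresponding codewords differ would defeat the decoder. So a universal code has optimal profile. Here $n=1$ and $\nu$ is the denominator of $R$, so Theorem 1 gives $\log q=\Omega(T^{1/3})$.

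For the single window length $T$, write $R=a/b$ in lowest terms, so that $b$ divides $T$. Run $b$ streams of consecutive systematic $[T,RT]$ Reed–Solomon codewords, staggered by $T/b$ time steps. Each packet carries one symbol from each stream, and exactly $a$ of these are source symbols.

Given the earlier source symbols, the codeword containing a current source symbol has all its unknown positions within the current window of $T$ packets. It therefore tolerates $(1-R)T$ erasures in that window. Each packet has $O(\log T)$ bits. $\blacksquare$

## 7. What remains open

For exactly optimal profiles with fixed $n$ and $R$, the least $\log q$ now lies between $\Omega(T^{1/3})$ and $O(T)$. I have not closed this gap. In particular, Pudlák's weaker question, whether fields of size $2^{o(T)}$ suffice, remains open.

The lower bound in Theorem 3 assumes linearity over the symbol field and $n\le c/\varepsilon$. I do not know whether these assumptions can be removed.
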